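# Exact Quantum Trajectories and Cat States in the Monitored Lipkin-Meshkov-Glick Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collective spin models are natural candidates for observing measurement-induced phase transitions (MIPTs) without post-selection, because their quantum trajectories are expected to become classical at large size. Here we determine rigorously the thermodynamic limit of the Lipkin-Meshkov-Glick model of $N$ spins whose transverse magnetization is monitored at a fixed rate. The limit differs from the coherent-state equations proposed for this model. The monitored magnetization follows a classical diffusion, but after a time of order one each trajectory splits into macroscopically distinct branches, and its quantum Fisher information scales as $N^2$. We obtain the weights of the branches in closed form, and with them the full counting statistics of every $\mathbb Z_2$-symmetric polynomial in the magnetization. We also prove that the gap of the Lindbladian is bounded below uniformly in $N$. For every initial direction other than the two poles, the large-size and long-time limits of ensemble averages commute, and the predicted MIPT is absent.

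## I. Introduction

A continuous measurement changes the system that it observes. Each measurement record selects a quantum trajectory, and the average over records obeys a Lindblad equation [1]. The ensemble of trajectories can undergo measurement-induced phase transitions (MIPTs) that leave no trace in the average state [2]. Observing them usually requires reproducing the same record many times, which is known as the post-selection problem.

Infinite-range systems offer a possible way around this problem, since monitoring is expected to localize a large spin in phase space [3]. Spin-wave and Gaussian theories of quantum trajectories build on this expectation [4]. There are also indications of its limits: Poggi and Muñoz-Arias found Heisenberg scaling of the quantum Fisher information in a measured kicked top, using numerics and a random-state model [5]. Rigorous classical limits are available for Lindblad evolutions [6], including some with degenerate diffusion [7], but they concern the average state only.

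The closest work to ours is that of Santini, Lumia, Collura and Giachetti [8] on the monitored Lipkin-Meshkov-Glick (LMG) model [9]. Assuming that each trajectory remains a coherent spin state, they obtained closed stochastic equations, which they proposed as exact for $N\to\infty$. These equations have two absorbing states. They imply that the large-size and long-time limits do not commute, and that ensemble averages display a MIPT at $\gamma_c=2\sqrt{h(1-h)}$.

In this paper we take the thermodynamic limit of the same model, with the same scaling, without a closure assumption. We find that the equations of Ref. [8] must be replaced, and that a trajectory cannot be described by a single point of the Bloch sphere. The state becomes a superposition of branches that the record cannot fully distinguish, and we compute their weights exactly. We also prove relaxation bounds that are uniform in both $N$ and $t$. All results are analytical.

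Sections II and III introduce the formalism and the model. Section IV gives the limit of the trajectories, Sec. V treats long times, and Sec. VI concludes. The proofs are in the Appendices.

## II. Monitoring and quantum trajectories

Consider a spin $S$ with Hamiltonian $H$, whose component $S_z$ is monitored at a rate $\gamma>0$. Its state obeys the Itô equation

$$
d\psi=\Big[-iH-\frac\gamma2(S_z-\langle S_z\rangle)^2\Big]\psi\,dt+\sqrt\gamma\,(S_z-\langle S_z\rangle)\psi\,d\xi ,\tag{1}
$$

where $\xi$ is a Wiener process. With $\hat z=S_z/S$, we normalize the record as

$$
dY=\langle\hat z\rangle\,dt+\frac{d\xi}{2\sqrt\gamma\,S},\qquad Y_0=0.\tag{2}
$$

An overline denotes the average over records, and $\operatorname{Var}A=\langle A^2\rangle-\langle A\rangle^2$ is the quantum variance on one trajectory.

### A. Ensemble averages and the measurement record

Averages in the state $\rho=\overline{|\psi\rangle\langle\psi|}$ evolve with the generator

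$$
\mathcal LA=i[H,A]-\frac\gamma2[S_z,[S_z,A]].\tag{3}
$$

The same $\rho$ results from a unitary evolution in a white-noise field,

$$
dU=-iHU\,dt-i\sqrt\gamma\,S_zU\circ dW .\tag{4}
$$

We write $\mathbb E$ for the average over the Wiener process $W$, and $A_t=U_t^\dagger AU_t$.

The trajectories of Eqs. (1) and (4) are different, but quantum filtering theory relates them exactly [10]. Consider the Hilbert space of square-integrable, vector-valued functions of $W$, and let $\Psi$ be the constant function $\psi_0$. The record is represented by the self-adjoint operators

$$
Y_t=\int_0^t\hat z_s\,ds+\frac{Q_t}{2\sqrt\gamma\,S},\qquad Q_t=2i\,\partial^W_t-iW_t,\tag{5}
$$

where $\partial_t^W$ is the derivative along the shift $W_s\to W_s+\epsilon\min(s,t)$. The operators $Y_s$ with $s\le t$ commute with each other and with every $A_t$. For any function $G$ of the record up to time $t$,

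$$
\overline{G(Y)\langle A\rangle_t}=\langle\Psi|G(Y)A_t|\Psi\rangle .\tag{6}
$$

## III. Monitored LMG model

We work in the symmetric sector $S=N/2$ of $N$ spins $1/2$, with $\hat{\mathbf m}=(\hat x,\hat y,\hat z)=\mathbf S/S$ and

$$
H=-S(\hat x^2+2h\hat z).\tag{7}
$$

As in Ref. [8], $h$ and $\gamma$ do not scale with $N$. The dynamics preserves the two sectors of the parity $(-1)^{S-S_z}$, whose projectors we call $P_\pm$.

We call a polynomial $f$ *even* if it is invariant under $(x,y)\to(-x,-y)$. We write $\hat f$ for a Hermitian ordering of $f(\hat{\mathbf m})$. Different orderings differ by $O(1/S)$ in operator norm. On the sphere, even polynomials are generated by $z$ and the classical counterparts of

$$
\hat w=\hat x^2-\hat y^2,\qquad \hat u=\hat x\hat y+\hat y\hat x .\tag{8}
$$

Dropping a constant in $H$, one has

$$
\begin{gathered}
H=H_0+H_{\rm d},\qquad H_0=-\frac S2\hat w,\qquad H_{\rm d}=\frac S2(\hat z-2h)^2,\\
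i[H,\hat z]=-\hat u,\qquad \hat u^2+\hat w^2=(1-\hat z^2)^2+O(1/S).
\end{gathered}\tag{9}
$$

Unless stated otherwise, $\psi_0$ is a coherent state along a fixed direction $\mathbf m_0$ with $|z_0|<1$. Constants $C$ never depend on $N$. They may depend on $h$, $\gamma$, $\mathbf m_0$ and the observable, and in finite-time arguments on the time horizon $T$.

The coherent-state closure of Ref. [8] gives, for $m_\alpha=\langle\hat m_\alpha\rangle$,

$$
dm_z=-2m_xm_y\,dt+\sqrt\gamma\,(1-m_z^2)\,d\xi .\tag{10}
$$

A short argument shows that this cannot be the limit of Eq. (1). For a state initially along $x$, Eq. (10) gives $\overline{m_z^2}=\gamma t+o(t)$. However, $\mathcal L\hat z^2=-\{\hat z,\hat u\}$ and $\|\hat u\|\le2$, so that

$$
\overline{\langle\hat z\rangle_t^2}\le\overline{\langle\hat z^2\rangle_t}\le\big(N^{-1/2}+2t\big)^2 .\tag{11}
$$

The two are incompatible at small fixed $t$ as $N\to\infty$.

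## IV. Thermodynamic limit

### A. Noisy unitary evolution

Write $x+iy=\sqrt{1-z^2}\,e^{i\phi}$, so that $w+iu=(1-z^2)e^{2i\phi}$. The classical counterpart of Eq. (4) is the diffusion $\mathbf m_t$ defined by

$$
\begin{aligned}
dz&=-(1-z^2)\sin2\phi\;dt,\\
d\phi&=(z-2h+z\cos2\phi)\,dt+\sqrt\gamma\,dW .
\end{aligned}\tag{12}
$$

Here the noise acts on $\phi$ only. Since $|\operatorname{artanh}z_t-\operatorname{artanh}z_0|\le t$, the poles are never reached.

For every path $W$, polynomial $f$ and Lipschitz function $F$, a standard mean-field argument (App. A) gives

$$
\big\|\big[F(\hat f_t)-F(f(\mathbf m_t))\big]\psi_0\big\|\le Ce^{Ct}\,{\rm Lip}(F)\,S^{-1/2}.\tag{13}
$$

In particular $\overline{\langle\hat f\rangle_t}\to\mathbb Ef(\mathbf m_t)$. This fixes the ensemble averages, but not the statistics of the monitored trajectories.

### B. Monitored evolution

The closure behind Eq. (10) misses measurement-induced squeezing [11], which here changes the scaling of the variance with $N$.

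**Result 1.** *For every initial state in the symmetric sector and all $t\ge2S^{-1/2}$,*

$$
\overline{\operatorname{Var}\hat z}\le CS^{-3/2},\qquad\overline{\operatorname{Var}\hat u}\le CS^{-1/2},\tag{14}
$$

*where $C$ depends only on $h$ and $\gamma$.*

The record thus determines $z$ and $u=-\dot z$, and hence $|w|$. It does not directly determine the sign of $w$. The two possibilities meet at the angles where $\cos2\phi=0$, which we call *folds*.

Let $\mathcal F_t$ be the information ($\sigma$-algebra) contained in the path of $z$ up to time $t$. It includes the folded angle $\theta=\frac12\arcsin(\sin2\phi)$ and the last time $t_-\le t$ at which $\phi$ was at a fold. Define

$$
\Lambda_t=\frac1\gamma\int_{t_-}^t(z_s-2h)\,\big(d\theta_s-z_s\cos2\theta_s\,ds\big).\tag{15}
$$

The integral is defined path by path through integration by parts. Before the first fold we set $\Lambda_t=\pm\infty$, with the sign of $w_0$. Our main result is the following.

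**Result 2.** *Let $\gamma>0$, $h\in\mathbb R$ and $|z_0|<1$. For every even polynomial $f=f(z,u,w)$ and every $t>0$, as $N\to\infty$,*

$$
\langle\hat f\rangle_t\;\longrightarrow\;\mathbb E[f(\mathbf m_t)\,|\,\mathcal F_t]=\sum_{\sigma=\pm1}\frac{1+\sigma\tanh\Lambda_t}{2}\,f\big(z_t,u_t,\sigma|w_t|\big).\tag{16}
$$

*The convergence is in law, jointly for any finite set of times and observables.*

For example, $\langle\hat z\rangle_t\to z_t$ and $\langle\hat w\rangle_t\to|w_t|\tanh\Lambda_t$.

The equality in Eq. (16) is a classical inference problem (App. B). The convergence is more delicate, because at finite $N$ the fine structure of the record could reveal on which side of a fold the spin emerges. A similar ambiguity occurs in Tanaka's stochastic equation, whose solutions can assign different weights to the two sides [12].

We resolve it with the antiunitary operator

$$
\Theta=e^{-i\pi S_z/2}\,\mathcal C,\qquad\Theta\,(\hat z,\hat u,\hat w)\,\Theta=(\hat z,\hat u,-\hat w),\tag{17}
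$$

where $\mathcal C$ is complex conjugation in the $S_z$ basis. The measurement and the evolution generated by $H_0$ both commute with $\Theta$. We show that the dynamics within a distance $S^{-1/5}$ of a fold drives the mirror overlap $|\langle\Theta\psi|\psi\rangle|$ to one, which equalizes the two weights (App. C). Between folds, $H_{\rm d}$ reduces the overlap no faster than classical inference requires. Together these facts leave no room for additional information about the sign (App. D).

### C. Macroscopic superpositions

Equation (16) gives

$$
\operatorname{Var}\hat w\;\longrightarrow\;\frac{w_t^2}{\cosh^2\Lambda_t},\tag{18}
$$

which is almost surely positive once a fold has been reached. The state is pure, so it is a coherent superposition of the macroscopically different values $\hat w\simeq\pm|w_t|$.

Such superpositions are known to arise when an even function of a coordinate is measured [13]. Here the measured operator is linear, and the two branches are not related by a symmetry of $H$.

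The quantum Fisher information is $F_Q=4\max_{|\mathbf n|=1}\operatorname{Var}(\mathbf n\cdot\mathbf S)$. Since $\sqrt{\operatorname{Var}\hat w}\le2\sqrt{\operatorname{Var}\hat x}+2\sqrt{\operatorname{Var}\hat y}$, we have

$$
F_Q\ge\frac{N^2}{16}\operatorname{Var}\hat w .\tag{19}
$$

This Heisenberg scaling persists at long times. The drift of $\phi$ is bounded, so in each unit of time a fold is reached with probability bounded below. Hence $t-t_-$ has an exponential tail, uniformly in $t$. Equation (15) gives $|\Lambda_t|\le C(1+t-t_-)$, and the law of $\mathbf m_t$ becomes uniform on the sphere (Sec. V). Therefore

$$
\liminf_{t\to\infty}\,\liminf_{N\to\infty}\;\overline{F_Q}/N^2>0\qquad\text{for all }h\text{ and all }\gamma>0 .\tag{20}
$$

## V. Stationary distribution and commutativity of the limits

We now turn to long times. Let $\rho_\infty=\sum_\pm\operatorname{Tr}(\rho_0P_\pm)\,P_\pm/\operatorname{Tr}P_\pm$, and denote the trace and Hilbert-Schmidt norms by $\|\cdot\|_1$ and $\|\cdot\|_2$. The following bounds are proved in App. E.

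**Result 3.** *There is a universal constant $c_0>0$ such that, for all $N$ and every initial state in the symmetric sector,*

$$
\|\rho_t-\rho_\infty\|_2\le2e^{-\kappa t}\|\rho_0-\rho_\infty\|_2,\qquad\kappa=\frac{c_0\,\gamma}{1+h^2+\gamma^2}.\tag{21}
$$

*For a coherent initial state with $|z_0|<1$, and any $F$ with ${\rm Lip}(F)\le1$,*

$$
\|\rho_t-\rho_\infty\|_1\le Ce^{-\kappa t},\tag{22}
$$

$$
\Big|\,\overline{F(\langle\hat z\rangle_t)}-\frac12\int_{-1}^1F(z)\,dz\,\Big|\le C\big(e^{-\kappa t}+N^{-3/4}\big),\tag{23}
$$

*with $C$ independent of both $N$ and $t$.*

The trace $\operatorname{Tr}\rho_\infty\hat f$ equals the spherical average of $f$ up to $O(1/N)$. By Eq. (22), ensemble averages tend to this value however $N$ and $t$ are sent to infinity. Combined with Eq. (13), this also shows that the law of $\mathbf m_t$ becomes uniform.

The order parameter of Ref. [8] is therefore

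$$
p_+=\lim_{t\to\infty}\lim_{N\to\infty}\frac{1+\overline{\langle\hat z\rangle_t}}2=\frac12\tag{24}
$$

throughout the phase diagram. By Eq. (23), the stationary distribution of $\langle\hat z\rangle$ is uniform on $[-1,1]$, rather than concentrated at $\pm1$.

The limits do fail to commute if the spin starts exactly at a pole, which is a classical fixed point. Let $t^*$ be the time at which $|\overline{\langle\hat z\rangle}|$ first drops to a given level in $(0,1)$. Equation (13), which also holds at the poles, gives $t^*\ge C^{-1}\ln N$ for large $N$. Equation (21) gives $\|\rho_t-\rho_\infty\|_1\le2\sqrt{N+1}\,e^{-\kappa t}$, so that $t^*\le C\ln N$. The asymptotic growth is thus logarithmic, in contrast with the power law inferred in Ref. [8] from sizes $S\le150$.

## VI. Conclusion & Outlook

We have obtained the exact thermodynamic limit of the monitored LMG trajectories for all even polynomial observables. Ensemble averages follow the diffusion (12) and relax at a rate bounded below uniformly in $N$, with no transition in their stationary values. Individual trajectories become cat states whose weights are given by Eq. (15). These weights depend only on the path of $z$, so at large $N$ they can be inferred from the record of a single run.

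Some questions remain open. Result 2 gives no rate of convergence. It also does not determine the single-trajectory statistics of odd observables such as $\hat x$, which depend on the coherence between parity sectors. Finally, we have kept $\gamma$ fixed. Our results do not cover $\gamma\propto1/N$, where Gaussian theories [4] are the natural starting point, and it would be interesting to locate the onset of the splitting between the two regimes.

## Appendix A: Wave packets and the record

### 1. Derivation of Eq. (13)

We use a version of Pickl's counting argument [14]. Set $\hat{\mathbf d}=\hat{\mathbf m}-\mathbf m_t$ and

$$
\hat R=\hat{\mathbf d}^2=2+S^{-1}-2\,\mathbf m_t\cdot\hat{\mathbf m}\ \ge\ S^{-1}.
$$

Then $[\hat R,\hat{\mathbf d}]=(2i/S)\,\mathbf m_t\times\hat{\mathbf d}$. For any vector $v$, it follows that

$$
\sum_{\alpha\beta}\|\hat d_\alpha\hat d_\beta v\|^2\le\|\hat Rv\|^2+\frac CS\langle v|\hat R|v\rangle\le C\|\hat Rv\|^2 .
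$$

Up to a scalar, $H=-S\hat d_x^2-2x_tS_x-2hS_z$. The last two terms and the noise generate the rotation that carries $\mathbf m_t$, so only the first term changes the moments of $\hat R$. The commutator $[S\hat d_x^2,\hat R]$ is quadratic in $\hat{\mathbf d}$, with bounded coefficients. For $v=U_t\psi_0$ we therefore have $\frac d{dt}\|\hat Rv\|^2\le C\|\hat Rv\|^2$. Initially $\hat R\psi_0=\psi_0/S$, so

$$
\|\hat d_\alpha\hat d_\beta\,U_t\psi_0\|\le Ce^{Ct}/S,\qquad\|\hat d_\alpha U_t\psi_0\|\le Ce^{Ct}/\sqrt S .\tag{A1}
$$

Telescoping each monomial of $\hat f$ gives Eq. (13) for $F(r)=r$. The spectral theorem extends it to Lipschitz $F$.

### 2. Derivation of Result 1

The operator $\hat q=\hat w+i\hat u$ satisfies $e^{i\alpha S_z}\hat qe^{-i\alpha S_z}=e^{2i\alpha}\hat q$ and $\|[H,\hat q]\|\le C$. Hence

$$
\hat q_r=e^{2i\sqrt\gamma(W_r-W_t)}\hat q_t+O(|t-r|).\tag{A2}
$$

The same holds for the classical $q=w+iu$.

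For $t\ge2\tau$, we estimate $\hat z$ and $\hat u$ from the record by

$$
a=\frac{Y_t-Y_{t-\tau}}\tau-\frac{\tau b}2,\qquad b=-\frac{Y_t-2Y_{t-\tau}+Y_{t-2\tau}}{\tau^2}.
$$

Let $e_1=(\hat z_t-a)/\tau$, $e_2=\hat u_t-b$ and $\omega=\sup_{t-2\tau\le r\le t}|W_r-W_t|$. In Eq. (5), insert

$$
\hat z_s=\hat z_t+(t-s)\hat u_t+\int_s^t(\hat u_r-\hat u_t)\,dr,\qquad Q_s\Psi=-iW_s\Psi .
$$

The terms affine in $s$ cancel in $e_1$ and $e_2$, leaving

$$
e_j\Psi=\Big[\frac1\tau\int_{t-2\tau}^t\mathcal K_j(r)\,(\hat u_r-\hat u_t)\,dr+n_j\Big]\Psi .\tag{A3}
$$

Here $\mathcal K_j$ is a bounded deterministic kernel, and $n_j$ is a scalar with $|n_j|\le C\omega/(S\tau^2)$.

By Eq. (A2), $\|\hat u_r-\hat u_t\|\le C(\omega+\tau)$. Choosing $\tau=S^{-1/2}$ gives $\|e_j\Psi\|^2\le C\tau$. By Eq. (6), $\overline{\operatorname{Var}\hat z}\le\tau^2\|e_1\Psi\|^2$ and $\overline{\operatorname{Var}\hat u}\le\|e_2\Psi\|^2$, which proves Eq. (14).

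From now on we write $V=\operatorname{Var}\hat z$. For a coherent initial state and $t\le2S^{-1/2}$, we have $\overline V\le\|(\hat z_t-z_0)\Psi\|^2\le C/S$. Thus

$$
\sup_tS\overline V\le C,\qquad\int_0^TS\overline V\,dt\to0 .\tag{A4}
$$

### 3. Limits of functions of the record

Let $Y^{\rm cl}_t=\int_0^tz_s\,ds$. Let $Y_k=\sum_jk_jY_{t_j}$ be a finite linear combination, and define $Y^{\rm cl}_k$ and $Q_k$ in the same way. The noise in Eq. (12) is additive, so $Y_k^{\rm cl}$ is Lipschitz in $W$. Hence $\|Q_ke^{isY_k^{\rm cl}}\Psi\|\le C$ for $|s|\le1$. Differentiating $e^{-isY_k}e^{isY_k^{\rm cl}}\Psi$ in $s$, and using Eqs. (5) and (13), gives

$$
\|e^{iY_k}\Psi-e^{iY^{\rm cl}_k}\Psi\|\le CS^{-1/2}.\tag{A5}
$$

Let $G$ range over trigonometric polynomials in the values of a path at times up to $t$, with rational times and frequencies. The variables $G(Y^{\rm cl})$ are dense in $L^2(\mathcal F_t)$.

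Let $X_N$ be uniformly bounded real functions of the record up to time $t$, and let $X$ be $\mathcal F_t$-measurable. We say that $X_N\to X$ *weakly* if $\overline{X_NG(Y)}\to\mathbb E[XG(Y^{\rm cl})]$ for all $G$. The convergence is *strong* if also $\overline{X_N^2}\to\mathbb EX^2$. Strong convergence is equivalent to

$$
\limsup_N\overline{|X_N-G(Y)|^2}\le\mathbb E|X-G(Y^{\rm cl})|^2\quad\text{for all }G.\tag{A6}
$$

Density and a diagonal argument give the usual properties:

- Every bounded sequence has a weakly convergent subsequence.
- Strong convergence is preserved by continuous functions and time integrals, and implies joint convergence in law.
- The average of the product of a weakly and a strongly convergent sequence tends to the expectation of the product of the limits.
- Every $X$ with values in $[0,1]$ is a strong limit of functions with values in $[0,1]$. Hence linear inequalities pass to weak limits.

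Equations (6), (13) and (A5) show that

$$
\langle F(\hat f)\rangle_t\to\mathbb E[F(f(\mathbf m_t))\,|\,\mathcal F_t]\quad\text{weakly}.\tag{A7}
$$

For $\hat z$, $\hat u$, $\hat w^2$ and $|\hat w|$, the averaged variance vanishes by Eqs. (9) and (14), and the classical value is $\mathcal F_t$-measurable. Their expectation values therefore converge strongly.

## Appendix B: The classical branch weights

Let $\sigma_t=\operatorname{sgn}w_t$ and $\Omega=z-2h$, and let $T_s$ be the first fold time in $[s,\infty)$. Define

$$
I_t=\frac1\gamma\int_0^t\Omega\,(d\phi-z\cos2\phi\,ds).
$$

Between folds $d\theta=\sigma\,d\phi$, so $I_t=I_{t_-}+\sigma_t\Lambda_t$.

By Girsanov's theorem, the law of $\phi$ has density

$$
e^{I_t}\exp\Big[\frac1\gamma\int_0^tz\cos2\phi\,d\phi-\frac1{2\gamma}\int_0^t(\Omega^2+z^2\cos^22\phi)\,ds\Big]
$$

with respect to driftless Brownian motion. The second factor is $\mathcal F_t$-measurable, because $\cos2\phi\,d\phi=\frac12d\sin2\phi+\gamma\sin2\phi\,ds$. Absolute continuity also gives $\mathbb P(w_t=0)=0$ for $t>0$.

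On the event that a fold has occurred, reflect the part of the path after $t_-$ about $\phi_{t_-}$. This map preserves the Brownian law. Indeed, reflection after any $T_s$ preserves both that law and the set of fold times. We may therefore take $s=2^{-n}\lfloor2^nt_-\rfloor$ and let $n\to\infty$.

The reflection fixes $I_{t_-}$ and the path of $z$, and reverses $\sigma_t$. The two signs thus have relative weights $e^{\pm\Lambda_t}$, and

$$
\mathbb E[\sigma_t|\mathcal F_t]=\tanh\Lambda_t .\tag{B1}
$$

This is the equality in Eq. (16).

We will also need

$$
B^{\rm cl}_t=\operatorname{sech}\Lambda_t,\qquad\mathcal E_t=\exp\int_0^t\frac{\Omega^2}{2\gamma}\,ds .
$$

Between folds, $\lambda=\sigma\Lambda$ obeys $d\lambda=(\Omega^2/\gamma)\,dt+(\Omega/\sqrt\gamma)\,dW$. The drift of $\mathcal EB^{\rm cl}$ is then

$$
(\Omega^2/\gamma)\,\mathcal EB^{\rm cl}\,(\tanh^2\lambda-\tanh\lambda).
$$

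By Eq. (B1), it has zero mean given $\mathcal F_t$. Hence $\mathcal EB^{\rm cl}$, started at any fixed time and stopped when $|w|\le\eta$ for some $\eta>0$, has constant expectation. Before the first fold it vanishes identically.

## Appendix C: Quantum dynamics close to a fold

In this appendix and the next, the initial state is the normalized projection of the coherent state onto one parity sector. We have $\|P_\pm\psi_0\|^2=(1\pm z_0^N)/2\to1/2$, and $P_\pm$ commutes with even operators. The estimates of App. A therefore remain valid for even observables. We set

$$
\delta=S^{-1/5}.
$$

### 1. The mirror overlap

In the $S_z$ basis, $\langle\Theta\chi|\psi\rangle=\sum_me^{i\pi m/2}\chi_m\psi_m$. With respect to this bilinear form, $S_z$ is symmetric and $H_0$ is antisymmetric. Define

$$
\beta(A)=\langle\Theta\psi|A|\psi\rangle,\qquad\beta=\beta(1),\qquad B=|\beta|.
$$

With $\tilde S=S_z-\langle S_z\rangle$, Eq. (1) gives

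$$
d\beta=-2i\beta(H_{\rm d})\,dt+2\sqrt\gamma\,\beta(\tilde S)\,d\xi .
$$

Let $\Omega_N=\langle\hat z\rangle-2h$, so that $2H_{\rm d}=S\Omega_N^2+2\Omega_N\tilde S+\tilde S^2/S$. Introduce the phase $d\alpha=S\Omega_N^2\,dt+\Omega_N\,d\xi/\sqrt\gamma$. The Itô cross term cancels the drift linear in $\tilde S$, and

$$
d(e^{i\alpha}\beta)=-e^{i\alpha}\Big[\frac{\Omega_N^2}{2\gamma}\beta+\frac iS\beta(\tilde S^2)\Big]dt+d(\text{martingale}).
$$

Moreover $|\beta(\tilde S^2)|\le S^2V$. With $\mathcal E^N_t=\exp\int_0^t\Omega_N^2\,ds/2\gamma$, it follows that

$$
\mathcal E^N_tB_t+C\!\int_0^t\!SV\,ds\qquad\text{and}\qquad B_t^j+C\!\int_0^t\!(1+SV)\,ds\quad(j=1,2)\tag{C1}
$$

are submartingales.

### 2. A single visit

We first show that a state concentrated at a fold gains a finite amount of mirror overlap in a time $\delta^2$.

**Lemma 1.** *Consider a sequence of unit vectors $\psi$ of definite parity, with $N\to\infty$, $SV=O(1/\delta)$ and $\limsup B<1$. Let $a,b$ be real sequences with $\limsup|a|<1$. Suppose that for each $\epsilon>0$ there are a constant $L$ and vectors $\psi'$ of the same parity as $\psi$, with $\|\psi'\|\le1$, $\|\psi-\psi'\|\le\epsilon$ and*

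$$
\|\hat w\psi'\|\le L\delta,\qquad\|(\hat u-b)\psi'\|\le L\delta^2,\qquad\|(\hat z-a)\psi'\|\le L\delta^4 .\tag{C2}
$$

*Then the trajectories started from $\psi$ satisfy $\liminf\big(\overline{B^2_{\delta^2}}-B_0^2\big)>0$.*

*Proof.* We use the linear form of Eq. (1) [1],

$$
dM=\big(-iH-\tfrac\gamma2S_z^2\big)M\,dt+2\gamma S\,S_zM\,dY .
$$

Under the reference average $\mathbb E_0$, the process $2\sqrt\gamma SY$ is a Wiener process. The physical weight of a record is $\|M\psi\|^2$.

If $M'$ and $M''$ have Hamiltonians $H'$ and $H''$, then for real $\nu$

$$
\mathbb E_0\big[e^{i\nu SY_\tau}\langle M'_\tau\chi|M''_\tau\psi\rangle\big]=e^{-\nu^2\tau/8\gamma}\;\mathbb E\langle U'_\tau\chi|U''_\tau\psi\rangle .\tag{C3}
$$

Here $U'$ and $U''$ solve Eq. (4) with Hamiltonians $H'+\nu S_z/2$ and $H''-\nu S_z/2$. Indeed, by Itô's formula both sides are the trace of the solution of

$$
\dot\varrho=-iH''\varrho+i\varrho H'+\frac{i\nu}2\{S_z,\varrho\}-\frac\gamma2[S_z,[S_z,\varrho]]-\frac{\nu^2}{8\gamma}\varrho,\qquad\varrho_0=|\psi\rangle\langle\chi| .
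$$

*Step 1: removal of $H_{\rm d}$.* Let $Z=\langle\psi|\hat z|\psi\rangle$. Take $H'=H_0$, $H''=H$, $\chi=\psi$, $\nu=Z-2h$ and $\tau=\delta^2$.

Up to a constant, the generators of $U'$ and $U''$ differ by $\frac S2(\hat z-Z)^2$. Both propagators satisfy $\|(\hat z-Z)U_s\psi\|\le\sqrt V+2s$. Since $S\tau(V+\tau^2)=O(\delta)$, the modulus of Eq. (C3) is $1-O(\delta)$. Thus $M'_\tau\psi$ and $M''_\tau\psi$ agree, up to a record-dependent phase, within $O(\sqrt\delta)$ in the $L^2$ norm of $\mathbb E_0$.

Now $\overline{B_\tau^2}=\mathbb E_0\Phi(M_\tau\psi)$, where $\Phi(v)=|\langle\Theta v|v\rangle|^2/\|v\|^2$. This function is phase invariant, and its gradient has norm at most $6\|v\|$. It therefore suffices to prove the lemma for the Hamiltonian $H_0$.

*Step 2: a lower bound on the gain.* For $H_0$, the overlap $\beta$ is a martingale and $M$ commutes with $\Theta$. Fix $p\in\mathbb R$ and $\eta\in(0,1]$, and set $k=p\delta$, $\tau=\eta\delta^2$ and $\nu=k/\tau$. With $\chi=\Theta\psi-\beta_0^*\psi$, Eq. (C3) gives

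$$
\overline{B^2_{\delta^2}}-B_0^2\ge\Big|\overline{(\beta_\tau-\beta_0)e^{i\nu SY_\tau}}\Big|^2=e^{-p^2/4\gamma\eta}\,\big|\mathbb E\langle U'_\tau\chi|U''_\tau\psi\rangle\big|^2 .
$$

Let $k_s=k-\nu s$ and $\Gamma_s=\langle U'_s\chi|e^{ik_sS_z}U''_s\psi'\rangle$. In $d\Gamma_s$, the noise and the terms containing $\nu$ cancel. What remains is the matrix element of

$$
i[H_0,e^{ik_sS_z}]=-iS\sin k_s\;e^{ik_sS_z/2}\,\hat u\,e^{ik_sS_z/2}.
$$

As in Eq. (A2), conjugation by $e^{ik_sS_z/2}U''_s$ maps $\hat q$ to $e^{2i\varphi}\hat q+O(s)$, with $\varphi=\sqrt\gamma W_s-k/2$. By Eq. (C2),

$$
\big\|(\hat u-b)e^{ik_sS_z/2}U''_s\psi'\big\|\le L\delta^2+2|\varphi|L\delta+C(\varphi^2+s).
$$

The mean of the right-hand side is at most $C_{L,p}\delta^2$. Replacing $\hat u$ by $b$ in $\dot\Gamma_s$ produces only a deterministic phase. Since $S|k|\tau\delta^2=|p|\eta$, we obtain $|\mathbb E\Gamma_\tau|\ge|\Gamma_0|-C_{L,p}\eta$. Restoring $\psi$ in place of $\psi'$ at both ends,

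$$
\overline{B^2_{\delta^2}}-B_0^2\ge e^{-p^2/4\gamma\eta}\Big(|\langle\chi|e^{ip\delta S_z}\psi\rangle|-4\epsilon-C_{L,p}\eta\Big)_+^2 .\tag{C4}
$$

*Step 3: choice of $p$.* We have $\langle\chi|e^{ikS_z}\psi\rangle=\sum_md_me^{ikm}$, where

$$
d_m=e^{i\pi m/2}\psi_m^2-\beta_0|\psi_m|^2,\qquad\sum_m|d_m|\ge1-B_0 .
$$

For $m$ in the parity sector of $\psi$, let $D_N(r)=d_m/2\delta$ on the interval of length $2\delta$ that starts at $r=\delta(m-Sa)$. Define $D_N'$ in the same way from $\psi'$, keeping $\beta_0$. Then $\|D_N-D'_N\|_{L^1}\le4\epsilon$, and Eq. (C2) bounds $\int|r||D'_N|\,dr$ uniformly in $N$.

Let $\Sigma$ be the shift $m\to m+2$ on sequences extended by zero. Then $\hat q=\Sigma(1-\hat z^2)+O(1/S)$, so Eq. (C2) gives

$$
(1-a^2)\Sigma\psi'=ib\,\psi'+O(\delta).
$$

Comparing norms, for $\epsilon\le1/2$, yields $\Sigma\psi'=\pm i\psi'+O(\delta)$. Consequently both $e^{i\pi m/2}\psi_m'^{\,2}$ and $|\psi_m'|^2$ have total variation $O(\delta)$ along the sector. Hence $D'_N$ has uniformly bounded variation, and the sequence $D_N'$ is precompact in $L^1(\mathbb R)$. Since $\epsilon$ is arbitrary, so is $D_N$.

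Take a subsequence that realizes the liminf in the lemma, and a further one along which $D_N\to D$. Then $D\ne0$, so its Fourier transform is nonzero at some $p$. For this $p$, the first term in the bracket of Eq. (C4) has a positive limit. Choosing first $\epsilon$ and then $\eta$ small proves the lemma. ∎

### 3. Time spent at the folds

A bounded quantity can afford only a bounded number of such gains on average. The same principle underlies the theory of purification of quantum trajectories [15]. Define

$$
\hat\zeta=1+\hat w^2/\delta^2 .
$$

**Lemma 2.** *For every $\epsilon>0$,*

$$
\frac1\delta\int_0^T\overline{\langle\hat\zeta^{-2}\rangle_t\,\mathbf 1(B_t\le1-\epsilon)}\;dt\to0 .\tag{C5}
$$

*Proof.* If $F'$ has an integrable Fourier transform, the bound $\|[e^{ik\hat w},\hat f]\|\le C|k|/S$ implies

$$
\|[F(\hat w/\delta),\hat f]\|\le C\delta^4 .\tag{C6}
$$

This applies to smooth cutoffs and to negative powers of $\hat\zeta$.

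Let $\hat g=\hat\zeta^{-7/8}$, and take the estimators $a,b$ of App. A with $\tau=\delta^2$. Fix $z_*<1$ larger than $\tanh(\operatorname{artanh}|z_0|+T)$, and let $\Pi_*$ project onto $|\hat z|>z_*$. On each trajectory define

$$
\mathcal M=\frac{\|\hat g(\hat u-b)\psi\|^2}{\delta^4}+\frac{\|\hat g(\hat z-a)\psi\|^2}{\delta^8}+\langle\hat\zeta^{-3/4}\rangle+\delta(1+SV)+\frac{\langle\Pi_*\rangle}\delta .
$$

*Step 1: the mean of $\mathcal M$.* We claim that

$$
\int_{2\tau}^T\overline{\mathcal M}\,dt\le C\delta .\tag{C7}
$$

By Eq. (13), replacing $\hat u$ by the classical $u$ in Eq. (A3) costs $O(\delta^{5/2})$. The classical form of Eq. (A2) gives $|u_r-u_t|\le C(\omega|w_t|+\omega^2+\delta^2)$, and $|n_j|\le C\omega\delta$. With $\zeta_t=1+w_t^2/\delta^2$, Eq. (13) also gives $\|\hat g_t\psi_0\|\le\zeta_t^{-7/8}+C\delta^{3/2}$. By Eq. (6), the first three terms of $\overline{\mathcal M}$ are therefore at most

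$$
C\,\mathbb E\big[(1+\omega/\delta)^4\zeta_t^{-3/4}\big]+C\delta\le C\,\mathbb E\,\zeta_{t-2\tau}^{-3/4}+C\delta .
$$

In the last step we used $\zeta_{t-2\tau}\le C(1+\omega/\delta)^2\zeta_t$ and the independence of $\omega$ from the path before $t-2\tau$.

On $[0,T]$ we have $|w|\ge(1-z_*^2)|\cos2\phi|$. The angle $\phi$ is a Brownian motion with bounded drift, so its mean occupation density on the circle is bounded. Thus $\int_0^T\mathbb E\zeta_t^{-3/4}dt\le C\delta$. The last two terms of $\mathcal M$ are controlled by Eq. (A4) and by $\overline{\langle\Pi_*\rangle}\le C/S$, which follows from Eq. (13). This proves Eq. (C7).

*Step 2: good times.* Fix $K$ and let $v=\hat g\psi$. Call a time *good* if $\mathcal M\le K\|v\|^2$. Constants in this step may depend on $K$.

At a good time $\|v\|^2\ge\delta/K$, so Eq. (C6) gives

$$
\|(\hat u-b)v\|+\|(\hat z-a)v\|\le C\delta^2\|v\| .
$$

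In particular, $a$ and $b$ are bounded. With $r=(1-a^2)^2-b^2$, Eq. (9) yields $\|(\hat w^2-r)v\|\le C\delta^2\|v\|$. On the other hand,

$$
\|\hat wv\|^2\le\delta^2\langle\hat\zeta^{-3/4}\rangle\le K\delta^2\|v\|^2 .
$$

Hence $|r|\le C\delta^2$, and $\|\hat\zeta^{1/8}\psi\|=\|\hat\zeta v\|\le C$.

Let $0\le F\le1$ be a smooth cutoff equal to one on $[-1,1]$, and set $\psi'=F(\hat w/K'\delta)\psi$. Then $\|\psi-\psi'\|\le C(K')^{-1/4}$. The bounds (C2) follow from $\mathcal M\le K$ and Eq. (C6), with $L$ depending on $K$ and $K'$. Also $SV\le K/\delta$, and $\langle\Pi_*\rangle\le K\delta$ forces $|a|\le z_*+o(1)$.

Lemma 1 thus applies to every sequence of good states with $B\le1-\epsilon$. Consequently there is a $c_1>0$ such that, for large $N$, every such state gains at least $c_1$ in $\overline{B^2}$ during a time $\tau$.

*Step 3: counting.* Applying Eqs. (C1) and (A4) to all other states, we find

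$$
c_1\operatorname{Prob}(t\text{ good},\,B_t\le1-\epsilon)\le\overline{B^2_{t+\tau}}-\overline{B_t^2}+C\tau .
$$

The time integral of the right-hand side is $O(\delta^2)$. Good times therefore contribute $O(\delta)$ to Eq. (C5), and so does the interval $[0,2\tau]$.

At all other times $\langle\hat\zeta^{-2}\rangle\le\|v\|^2\le\mathcal M/K$. By Eq. (C7), they contribute at most $C/K$, with $C$ independent of $K$. Letting $N\to\infty$ and then $K\to\infty$ proves the lemma. ∎

## Appendix D: Derivation of Result 2

We prove the result at the arbitrary time $T$. We call the dyadic multiples of $T$ in $[0,T]$ *grid times*. Pass to a subsequence along which $B_t$ has a weak limit $B^\infty_t$ at every grid time. Since $\mathcal E^N\to\mathcal E$ strongly, Eqs. (C1) and (A4) show that $\mathcal EB^\infty$ is an $\mathcal F_t$-submartingale on the grid. We will show that $B^\infty_T=B^{\rm cl}_T$.

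### 1. Upper bound

The operator $\operatorname{sgn}\hat w$ has opposite expectation values in $\psi$ and $\Theta\psi$. The trace distance between these states is $\sqrt{1-B^2}$, so

$$
\langle\operatorname{sgn}\hat w\rangle^2+B^2\le1 .\tag{D1}
$$

Equations (A7) and (B1), together with $\mathbb P(w_t=0)=0$, show that $\langle\operatorname{sgn}\hat w\rangle_t\to\tanh\Lambda_t$ weakly. Weak limits stay in the unit disk, and therefore

$$
\Delta_t\equiv\mathcal E_t\,(B_t^{\rm cl}-B_t^\infty)\ge0 .
$$

### 2. Intervals without a fold

Let $s<t$ be grid times. Let $\varsigma$ be the first time in $[s,t]$ at which $|w|\le\eta$, or $t$ if there is none. Round it up to a multiple $\varsigma_n$ of $2^{-n}T$.

By optional stopping, $\mathbb E(\mathcal EB^\infty)_{\varsigma_n}\ge\mathbb E(\mathcal EB^\infty)_s$. By App. B, $\mathbb E(\mathcal EB^{\rm cl})_{\varsigma_n}\to\mathbb E(\mathcal EB^{\rm cl})_s$. Using $\Delta\ge0$, and letting $n\to\infty$ and then $\eta\to0$, we obtain

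$$
\mathbb E[\Delta_t;\,T_s>t]\le\mathbb E\Delta_s .\tag{D2}
$$

### 3. Intervals containing a fold

Let $F(w)=w\arctan(w/\delta)$. This function is nonnegative, has a bounded derivative, and equals $\frac\pi2|w|+O(\delta)$. It has the representation

$$
F(w)=\frac12\int(1+\delta|k|)e^{-\delta|k|}\,\frac{1-\cos kw}{k^2}\,dk,\qquad F''=\frac2{\delta\,\zeta^2}.
$$

Applying Duhamel's formula to each commutator in $\mathcal L$, and using that polynomials commute up to $O(1/S)$, gives

$$
\mathcal Le^{ik\hat w}=ike^{ik\hat w}\mathcal L\hat w-2\gamma k^2\,\hat ue^{ik\hat w}\hat u+O\big((k^2+|k|^3)/S\big).
$$

The error integrates to $O(1/S\delta^2)$. With Eq. (C6), we find

$$
\langle\mathcal LF(\hat w)\rangle\le C+C\delta^{-1}\langle\hat\zeta^{-2}\rangle .\tag{D3}
$$

Take grid times $r<r+\ell\le t$ and an event $\mathcal A\in\mathcal F_r$. Let $X_N\in[0,1]$ be functions of the record up to $r$ that converge strongly to $\mathbf 1_{\mathcal A}$. Let $\varsigma$ now be the first time after $r$ at which the quantum overlap satisfies $B\ge1-\epsilon$. Optional stopping, Eq. (D3) and Lemma 2 give

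$$
\overline{X_N\langle F(\hat w)\rangle_{r+\ell}\,\mathbf 1(\varsigma>r+\ell)}\le\overline{X_N\big(\langle F(\hat w)\rangle_r+C\ell\big)}+o(1).
$$

On the complementary event, Eqs. (C1) and (A4) give

$$
\overline{X_N(1-B_t)\,\mathbf 1(\varsigma\le r+\ell)}\le\big(\epsilon+C(t-r)\big)\overline{X_N}+o(1).
$$

Split the event $\{\varsigma>r+\ell\}$ according to whether $\langle F(\hat w)\rangle_{r+\ell}$ exceeds $\eta$. Since $\langle F(\hat w)\rangle\to\frac\pi2|w|$ strongly, letting $N\to\infty$ and then $\epsilon\to0$ yields

$$
\mathbb E[1-B_t^\infty;\mathcal A]\le C(t-r)\mathbb P(\mathcal A)+\frac C\eta\,\mathbb E[\,|w_r|+\ell;\mathcal A]+\mathbb P(\mathcal A,\,|w_{r+\ell}|\le\eta).
$$

Choose $\mathcal A=\{r-2^{-n}T<T_s\le r\}$ and sum over the multiples $r$ of $2^{-n}T$ in $[s,t-\ell]$. As $n\to\infty$, the terms containing $|w_r|$ vanish.

Then set $\eta=\ell^{3/4}$ and let $\ell\to0$. The ratio $\ell/\eta$ tends to zero. So does the last probability, because $\phi_{T_s+\ell}-\phi_{T_s}$ is Gaussian with variance $\gamma\ell$ up to $O(\ell)$. Since $B^{\rm cl}\le1$, we conclude that

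$$
\mathbb E[\Delta_t;\,T_s\le t]\le C(t-s)\,\mathbb P(T_s\le t).\tag{D4}
$$

### 4. Identification of the limit

Divide $[0,T]$ into $2^n$ equal intervals, and add Eqs. (D2) and (D4) over them. There is no initial term: if $w_0\ne0$ then $\Delta_0=0$, and if $w_0=0$ the first interval contains a fold.

Thus $\mathbb E\Delta_T$ is at most $C$ times the expected total length of the intervals that contain a fold. The set of fold times is closed and has measure zero, so this length vanishes as $n\to\infty$. Hence $B_T^\infty=\operatorname{sech}\Lambda_T$, independently of the subsequence.

By Eq. (D1), the pair $(\langle\operatorname{sgn}\hat w\rangle_T,B_T)$ lies in the unit disk. Its weak limit lies on the unit circle, so the convergence is strong.

Every even polynomial can be written as

$$
\hat f=f_0(\hat z,\hat u)+\operatorname{sgn}(\hat w)\,|\hat w|\,f_1(\hat z,\hat u)+O(1/S),
$$

and the variances of $\hat z$, $\hat u$ and $|\hat w|$ vanish. This proves Eq. (16), with strong convergence, in each parity sector.

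For the coherent state itself, the law of the record is a mixture of the laws in the two sectors. The expectation value of an even observable is the corresponding posterior average of the two sector values. By convexity, Eq. (A6) passes to the mixture. This proves Result 2.

## Appendix E: Derivation of Result 3

### 1. Uniform gap

We use the hypocoercivity theorem of Dolbeault, Mouhot and Schmeiser (Theorem 2 of Ref. [16]). Related methods were applied to Lindbladians in Ref. [17].

Consider $\dot f=(\mathsf L-\mathsf T)f$ on a real Hilbert space, with $\mathsf L$ symmetric and $\mathsf T$ antisymmetric. Let $\Pi$ project onto $\ker\mathsf L$, and set $f^\perp=(1-\Pi)f$, $\mathsf G=(\mathsf T\Pi)^*\mathsf T\Pi$ and $\mathsf A=(1+\mathsf G)^{-1}(\mathsf T\Pi)^*$. The hypotheses are $\Pi\mathsf T\Pi=0$ and

$$
-\langle\mathsf Lf,f\rangle\ge\lambda_m\|f^\perp\|^2,\quad\|\mathsf T\Pi f\|^2\ge\lambda_M\|\Pi f\|^2,\quad\|\mathsf{AT}f^\perp\|+\|\mathsf{AL}f\|\le C_M\|f^\perp\| .
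$$

Under them, Ref. [16] shows that $\|\mathsf Af\|\le\frac12\|f^\perp\|$, and that $\mathsf H=\frac12\|f\|^2+\epsilon\langle\mathsf Af,f\rangle$ obeys

$$
-\dot{\mathsf H}\ge\lambda_m\|f^\perp\|^2+\frac{\epsilon\lambda_M}{1+\lambda_M}\|\Pi f\|^2-\epsilon(1+C_M)\|f^\perp\|\|f\| .\tag{E1}
$$

We apply this to Hermitian matrices with zero trace in each parity sector, equipped with the Hilbert-Schmidt norm. We take $\mathsf T=i[H,\cdot\,]$ and $\mathsf L=-\frac\gamma2[S_z,[S_z,\cdot\,]]$. Then $\Pi$ extracts the diagonal, $\Pi\mathsf T\Pi=0$ and $\lambda_m=\gamma/2$. In this subsection $C$ is universal.

*The constant $\lambda_M$.* The off-diagonal elements of $H$ are $H_{m+2,m}=-J_m$, with

$$
J_m=\frac1{4S}\sqrt{(S+m+1)(S+m+2)(S-m)(S-m-1)} .
$$

For diagonal $f$, let $j_m=J_m(f_{m+2}-f_m)$, so that $\|\mathsf Tf\|^2=2\sum_mj_m^2$.

Each parity sector is a chain of $n\ge N/2$ sites. Its $l$-th bond satisfies

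$$
J\ge\frac{l(n-l)}N\ge\frac14\min(l,n-l).
$$

Apply Hardy's inequality, $\sum_i(\sum_{l\ge i}x_l)^2\le4\sum_ll^2x_l^2$, to each half of the chain. The sum of squared deviations of $f$ from its central value is then at most $64\sum_mj_m^2$. Since $f$ has zero mean on each chain, we may take $\lambda_M=1/32$.

*The constant $C_M$.* For diagonal $f$, the nonzero entries of $\mathsf T^2f$ are, up to conjugation,

$$
\begin{aligned}
(\mathsf T^2f)_{m,m}&=2(J_mj_m-J_{m-2}j_{m-2}),\\
(\mathsf T^2f)_{m+2,m}&=-(H_{m+2,m+2}-H_{m,m})\,j_m,\\
(\mathsf T^2f)_{m+4,m}&=-\tfrac12(\mathsf T^2f)_{m+2,m+2}+(J_{m+2}-J_m)(j_m+j_{m+2}).
\end{aligned}
$$

Since $J_m=\frac S4(1-m^2/S^2)+O(1)$, we have $|J_{m+2}-J_m|\le C$. The differences of diagonal elements in the second line are at most $C(1+|h|)$. Therefore

$$
\|\mathsf T^2f\|\le C\|\mathsf Gf\|+C(1+|h|)\|\mathsf Tf\| .
$$

It follows that $\|\mathsf{AT}\|=\|\mathsf T^2\Pi(1+\mathsf G)^{-1}\|\le C(1+|h|)$. Also $\mathsf{AL}=-2\gamma\mathsf A$, because $\mathsf L=-2\gamma$ on the range of $\mathsf T\Pi$. We may thus take $C_M=C(1+|h|)+\gamma$.

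With $\epsilon=\gamma/[66(1+C_M)^2]$, Eq. (E1) and Young's inequality give $-\dot{\mathsf H}\ge\epsilon\|f\|^2/66$. Since $|2\mathsf H-\|f\|^2|\le\epsilon\|f\|^2$, Eq. (21) follows.

### 2. Purity at a fixed time

In the variable $s=\operatorname{artanh}z$, Eq. (12) reads $ds=-\sin2\phi\,dt$. The first two brackets of $\partial_\phi$ with the drift have $s$-components $-2\cos2\phi$ and $4\sin2\phi$, which never vanish together. By Hörmander's theorem [18], $(s_1,\phi_1)$ has a smooth density on the cylinder. Its support lies in $|s-s_0|\le1$, so $\mathbf m_1$ has a bounded density on the sphere.

Take two independent noise paths whose classical endpoints are a distance $r$ apart. Let $\mathbf n$ be the direction joining the endpoints, and split the Hilbert space with the spectral projector of $\mathbf n\cdot\hat{\mathbf m}$ at their midpoint. By Eq. (A1), each packet has norm at most $C/(Sr^2)$ on the far side. Hence

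$$
\operatorname{Tr}\rho_1^2=\mathbb E\,\big|\langle U_1(W)\psi_0|U_1(W')\psi_0\rangle\big|^2\le C\int_0^2\min\Big(1,\frac1{S^2r^4}\Big)\,r\,dr\le\frac CS .
$$

Since $\|\rho_1-\rho_\infty\|_2\le\|\rho_1\|_2$ and $\|\cdot\|_1\le\sqrt{N+1}\,\|\cdot\|_2$, applying Eq. (21) from time $1$ gives Eq. (22) for $t\ge1$.

Finally, $|F(\langle\hat z\rangle)-\langle F(\hat z)\rangle|\le\sqrt V$, whose average is $O(N^{-3/4})$ by Result 1. The trace $\operatorname{Tr}\rho_\infty F(\hat z)$ is a Riemann sum for $\frac12\int_{-1}^1F$, with error $O(1/N)$. Together with Eq. (22), this proves Eq. (23) for $t\ge3$. At earlier times both bounds hold after enlarging $C$.
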